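\documentclass[runningheads,envcountsame,orivec]{llncs}
\usepackage[headings]{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Asm}{Asm}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\En}{En}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Sp}{\mathcal S}
\newcommand{\Kl}{\mathcal K}
\newcommand{\U}{\mathsf U}
\newcommand{\one}{\mathbf 1}
\newcommand{\cover}{\twoheadrightarrow}
\newcommand{\into}{\hookrightarrow}

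\begin{document}
\title{Automatic Functoriality in Higher Realizability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Automatic Functoriality in Higher Realizability}
\authorrunning{}
\institute{}
\maketitle

\begin{abstract}
We determine all maps between the univalent classifiers of enumerably
presented types in the effective $\infty$-topos and in the function
realizability $\infty$-topos. Every family of enumerable $n$-types, over
any base, is covariant along paths indexed by the object $\Sigma$ of
semidecidable truth values. In the effective model the proof uses
Kleene's recursion theorem. We deduce a Myhill--Shepherdson theorem in
every finite homotopy dimension. The classifier $\U_n$ of enumerable
$n$-types is directed univalent, and the maps $\U_n\to\U_m$ are exactly
the enumerable functors on $n$-truncated finite complexes. Thus a
construction that is only required to respect computable equivalences
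extends to a functor on all $n$-types and all maps, preserving filtered
colimits. The same holds for groups, rings and other finitary algebras.
In function realizability we also allow geometric axioms. For every
countable site with finite limits and truncated mapping spaces, the
enumerable families over its type of models are exactly its countably
presented sheaves. Maps between types of models are therefore geometric
morphisms, and directed paths between them are natural transformations.
\keywords{Effective $\infty$-topos \and Function realizability \and
Myhill--Shepherdson theorem \and Directed univalence \and
Recursion theorem \and Classifying $\infty$-topos}
\end{abstract}

\section{Introduction}

A realizability topos imposes structure on its maps that their
definition never mentions. A map from the enumerable subsets of
$\mathbb N$ to themselves in the effective topos is an extensional
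algorithm on indices. By the theorem of Myhill and
Shepherdson~\cite{MS}, it is monotone, continuous, and determined by its
action on finite sets. Synthetic domain theory is built on this
fact~\cite{Rosolini,HylandSDT,Phoa}. The realizability $\infty$-toposes
of Anel, Awodey and Barton~\cite{AAB} and of
Maruyama~\cite{MarTripos,MarReal} contain univalent classifiers of
types. A map between two classifiers is an algorithm on presentations
that respects equivalences coherently. What structure is imposed on such
a map? Can all of them be described?

We answer both questions for \emph{enumerable} types. A type of finite
height is enumerable if it is covered by a semidecidable set of numbers
and its identity types are again enumerable. In the effective model the
enumerable sets are the quotients of computably enumerable (c.e.) sets
by c.e.\ equivalence relations, and the enumerable $n$-types are the
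$n$-truncations of c.e.\ complexes. Write $\U_n$ for their univalent
classifier. The classifier of enumerable propositions is Rosolini's
dominance $\Sigma$. A \emph{directed path} from $x$ to $y$ in a type $X$
is a map $\gamma:\Sigma\to X$ with $\gamma(\bot)=x$ and
$\gamma(\top)=y$. We write $\hom_X(x,y)$ for the type of these paths.

\paragraph{Covariance and directed univalence.}
Over either of Kleene's two algebras, every enumerable family $F$ over
$\Sigma$ satisfies
\begin{equation}
 \prod_{p:\Sigma}F(p)\simeq F(\bot),
 \label{eq:intro-covariance}
\end{equation}
in every parameter context (Theorem~\ref{thm:covariance}). For
propositions this is Phoa's principle. In higher degrees one has to
construct a section together with its coherences, in a model where
programs may inspect the indices of their inputs. One consequence is
\[
 \hom_{\U_n}(A,B)\simeq(A\to B).
\]
All higher composites agree as well, so the type $\U_n$ by itself
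determines the $\infty$-category of enumerable $n$-types
(Theorem~\ref{thm:directed}).

\paragraph{The higher Myhill--Shepherdson theorem.}
Let $\mathbb F_n$ be the internal $\infty$-category of $n$-truncated
finite complexes. Our main result gives an equivalence
\begin{equation}
 \U_m^{\,\U_n}\simeq
 \{\text{functors from $\mathbb F_n$ to enumerable $m$-types}\}
 \label{eq:intro-main}
\end{equation}
for all $n,m\geq0$ (Theorems~\ref{thm:main}
and~\ref{thm:classifiers}). The left side is the plain function type.
The right side is the higher analogue of the set of enumeration
operators. The theorem applies to every type with a basis of finite
approximations, including the type of enumerable groups.

Here is a consequence that does not mention toposes. Suppose an
algorithm turns indices of c.e.\ group presentations into indices of
c.e.\ group presentations, and acts functorially on indices of computable
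isomorphisms. Then it is the restriction of a functor on \emph{all}
groups and \emph{all} homomorphisms that preserves filtered colimits
(Corollary~\ref{cor:algorithms}). In particular it respects isomorphisms
that no algorithm computes.

\paragraph{Function realizability.}
Over Kleene's second algebra the reconstruction extends to theories with
countably many geometric axioms. Let $(\C,J)$ be a countable
$\infty$-site with finite limits and uniformly truncated mapping spaces,
and let $M_\C$ be the type of its enumerable models. We prove
\begin{equation}
 \{\text{enumerable families over }M_\C\}\simeq
 \{\text{countably presented sheaves on }(\C,J)\}
 \label{eq:intro-duality}
\end{equation}
as $\infty$-categories (Theorem~\ref{thm:duality}). The Grothendieck
$\infty$-toposes of such sites, with the geometric morphisms that
preserve countable presentations, therefore embed fully in the function
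realizability $\infty$-topos (Corollary~\ref{cor:embedding}).

\subsection{Relation with prior work}

We use the models and universes of higher tripos
theory~\cite{MarTripos,MarReal}, which rest on Stefanich's exact
completion~\cite{Stefanich} and extend Hyland's effective
topos~\cite{Hyland}. Maruyama proves a Rice theorem for a classifier of
Eilenberg--MacLane types by computing its maps into numerical
types~\cite{MarReal}. We compute maps whose values are themselves types,
on the classifier of all enumerable $n$-types.

The closest precedent for automatic functoriality is the announced work
of Barton and Commelin~\cite{Barton}. From axioms valid in condensed
sets, they show that the universe of overt discrete sets is directed
univalent and that its endofunctions are functors. The idea of using open
propositions as a directed interval for such a universe appears there.
Our results concern realizability, hold at every finite height, and
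identify which functors occur.

Covariant families, and the proof of the Yoneda lemma by contracting a
type of directed paths, come from Riehl and Shulman~\cite{RS}. Directed
univalent universes have been constructed in bicubical and simplicial
settings by selecting the covariant families~\cite{WL,GWB,CRS}. The
definition of $\U_n$ contains no covariance condition. As in~\cite{GWB},
our interval is a distributive lattice that is not internally linear.
Pugh and Sterling~\cite{PS} and Sterling and Ye~\cite{SY} develop the
connection between synthetic domains and synthetic higher categories.
Theorem~\ref{thm:directed} shows that the original interval of synthetic
domain theory carries such higher categories.

In computable structure theory, Harrison-Trainor, Melnikov, Miller and
Montalb\'an relate computable functors to effective
interpretations~\cite{HMMM}, and de Brecht relates computable \'etale
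spaces to functors into overt discrete spaces~\cite{deBrecht}. Those
functors read their input as an oracle, so they are continuous by
definition. Maps in the effective model receive an index.

For ordinary sites and sheaves of sets, \eqref{eq:intro-duality} is a
realizability form of Chen's countable version~\cite{Chen19,Chen23} of
the Joyal--Tierney theorem~\cite{JT}. Related reconstructions use
topological groupoids~\cite{BM,AF} or condensed categories of
points~\cite{MairYe}. Our proof treats higher sites and higher sheaves
directly. Its construction of countable models is the completeness
argument of Makkai and Reyes~\cite{MR}, and
Lemma~\ref{lem:recognition} adapts their criterion for an equivalence of
pretoposes. Corollary~\ref{cor:embedding} is an analogue for toposes of
the theorem of Kreitz and Weihrauch~\cite{KW} that realizable maps of
countably based spaces are the continuous ones.

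\subsection{Organization of the paper}

Section~\ref{sec:enumerable} defines enumerable families and extends
their sections to open neighbourhoods. Section~\ref{sec:covariance}
proves covariance. Section~\ref{sec:main} proves the general
reconstruction theorem, and Section~\ref{sec:classifiers} applies it to
classifiers of types and algebras. Section~\ref{sec:function} treats
classifying toposes in function realizability.
Appendix~\ref{app:complexes} constructs the truncated realizations of
enumerable complexes.

\section{Enumerable families and their classifiers}
\label{sec:enumerable}

An element of an enumerable type is locally given by a number, and the
validity of that number can be confirmed by a finite computation. This
has two uses. Equivalences can be detected at global points, and a
section defined on a subspace extends to a neighbourhood.

\subsection{The models and their ambient topos}

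Let $\mathcal A$ be Kleene's first algebra $\Kl_1$ or his second algebra
$\Kl_2$, and put $\E=\Ex_\infty(\Asm(\mathcal A))$ with the size
conventions of~\cite{MarReal}. Until Section~\ref{sec:function}, every
statement covers both algebras unless we say otherwise. A \emph{cover}
is an effective epimorphism. A \emph{family} over $X$ is a map to $X$,
and its \emph{height} is its relative truncation degree. We write $N$
for the numerical assembly and $\Gamma=\Map(\one,-)$.

A partitioned assembly is a set $P$ with one name $\nu(x)\in\mathcal A$
for each $x\in P$. Write $\PP$ for their category. A \emph{subspace} of
an assembly is a subset with the inherited names. Over $\Kl_2$ the names
give $P$ a countable basis of clopen sets, and the maps of $\PP$ are the
continuous maps. We use the following results of~\cite{MarTripos,MarReal}.
\begin{enumerate}
\item[(E1)] $\E$ is exact and locally cartesian closed, all its objects
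have finite height, and $\Omega$ classifies its monos. Assemblies embed
fully, with their finite limits, covers and dependent products, and
generate $\E$ under quotients of groupoids.
\item[(E2)] $\PP$ is closed under finite limits. Its members are
projective in $\E$ and cover every object.
\item[(E3)] Let $\kappa>|\mathcal A|$ be one of the chosen
inaccessibles. There is a univalent classifier for the $n$-truncated
maps that, together with their iterated diagonals, are covered over each
$P\in\PP$ by a partitioned assembly with fibres of size less than
$\kappa$.
\item[(E4)] $N$ has dependent elimination, with computation paths, into
every family of $\E$ in every context.
\end{enumerate}
Property (E4) is stated in~\cite{MarReal} for modified realizability,
and the same proof applies here. Over a partitioned context, lift the
zero and successor data to a partitioned cover of the family and use
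ordinary recursion. Thus the type of solutions is locally inhabited. Its
identity types are types of solutions of lower height, so it is
contractible by induction.

We also use finite descent. For a semisimplicial object $B_\bullet$ over
$X$ and a family $F\to X$, put
\[
 \Sec_k(B_\bullet,F)=\lim_{[j]\in\Delta_{\mathrm{inj}},\ j\leq k}
                       \Map_{/X}(B_j,F).
\]
If $B_\bullet\to X$ is a hypercover in an $\infty$-topos and $F$ has
height at most $r$, then
\begin{equation}
 \Map_{/X}(X,F)\simeq\Sec_{r+1}(B_\bullet,F).
 \label{eq:descent}
\end{equation}
Indeed the augmentation is infinitely connective, and a totalization of
$r$-types is determined in degrees at most
$r+1$~\cite{Stefanich,MarReal}. This includes \v Cech nerves of covers.
It holds in $\E$ through its embedding in regular sheaves.

Let $\HH$ consist of the presheaves of spaces on $\PP$ that take sums to
products. Here we use finite sums for $\Kl_1$ and countable sums for
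$\Kl_2$. These sums are disjoint and stable, so $\HH$ is the
$\infty$-topos of sheaves for the corresponding topology. Limits,
truncations, quotients of groupoids and realizations of Kan complexes
commute with products of spaces, and are therefore computed objectwise.
In particular each $P\in\PP$ is projective in $\HH$. Every covering sieve
on $\one$ is maximal, so $\Gamma:\HH\to\Sp$ preserves colimits.

\begin{lemma}[The ambient embedding]\label{lem:ambient}
The restricted Yoneda functor embeds $\E$ fully in $\HH$. It preserves
finite limits, covers, quotients of groupoids and dependent products.
\end{lemma}
\begin{proof}
As a functor to presheaves it preserves finite limits and, by (E2),
covers. Hence it preserves quotients of groupoids. Assemblies land in
$\HH$ because trackers on the summands can be combined, and (E1) gives
the same for all of $\E$. Choose a hypercover $P_\bullet\to X$ by
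partitioned assemblies. By \eqref{eq:descent}, the spaces of maps
$X\to Y$ in $\E$ and in $\HH$ are the same finite limit of the spaces
$Y(P_j)$. Finally, a dependent product in $\E$ has the required universal
property on $\PP$, which generates $\HH$.\qed
\end{proof}

For an internal tower $(A_m)_{m:N}$ with maps $r_m:A_{m+1}\to A_m$, put
$\lim_mA_m=\sum_{a:\prod_mA_m}\prod_m(r_ma_{m+1}=a_m)$. By (E4), this type
is unchanged when the first term is dropped, and it is $A_0$ when every
$r_m$ is an equivalence.

\begin{lemma}[Sections over an increasing union]\label{lem:union}
Let $Q\into N\times X$ be a subobject in $\E$ such that
$Q_m\leq Q_{m+1}$ internally and $Q\to X$ is a cover. For every family
$F\to X$ in $\E$, the map $F\to\lim_mF^{Q_m}$ is an equivalence over $X$.
\end{lemma}
\begin{proof}
The assertion is a proposition, so we may assume given $m_0:N$ with
$Q_{m_0}$. Induction on $m_0$ lets us drop the first $m_0$ terms. The
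remaining tower consists of equivalences and begins with $F$.\qed
\end{proof}

\subsection{Enumerable maps and the pointwise test}

Call a subset of $\mathcal A$ \emph{semidecidable} if it is c.e.\ in the
case of $\Kl_1$, and open in the case of $\Kl_2$. Let $K$ be the halting
set in the first case and the set of nonzero streams in the second. The
assembly $\Sigma=\{\bot,\top\}$ has the members of $K$ as names of $\top$
and all other realizers as names of $\bot$.

A subspace of $P\in\PP$ is \emph{open} if it has the form $\nu^{-1}(W)$
with $W$ semidecidable. Open subspaces correspond to maps $P\to\Sigma$.
If $D\subseteq P\times N$ is open, then its projection $O\subseteq P$ is
open, and searching for a witness gives a section of $D\to O$.

\begin{definition}[Enumerable family]
A map $Y\to X$ of $\HH$ \emph{has numerical atlases} if, for every
$P\to X$ with $P\in\PP$, there are an open $D\subseteq P\times N$ and a
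cover $D\cover P\times_XY$ over $P$. It is \emph{enumerable} if it has
finite height and it and all its iterated diagonals have numerical
atlases. Write $\En(X)$ for the full subcategory of $\HH_{/X}$ on the
enumerable families.
\end{definition}

The enumerable monos are those whose pullbacks to $\PP$ are open
subspaces. We call them open as well.

\begin{lemma}[Closure of enumerable families]\label{lem:closure}
\begin{enumerate}
\item Enumerable maps are stable under pullback and composition, and
enumerability can be checked after a cover of the base.
\item Every map in $\En(X)$ is enumerable. The subcategory $\En(X)$ is
closed under finite limits and quotients of groupoids, and hence is
exact.
\item If $X$ belongs to $\E$, so does every object of $\En(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Pullback stability is immediate. Locality holds because maps out of
$P\in\PP$ lift along covers. Given $Z\to Y\to X$ and $P\to X$, choose an
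atlas $D\subseteq P\times N$ for $Y$ and then an atlas
$D'\subseteq D\times N$ for $Z$. The subspace $D'$ is open in
$P\times N\times N$. The diagonal of the composite factors as
$Z\to Z\times_YZ\to Z\times_XZ$, so induction on the heights proves (1).

A map in $\En(X)$ factors as its graph, which is a pullback of a
diagonal, followed by a projection. It is therefore enumerable, and
closure under finite limits follows. Let $Q$ be the quotient of a
groupoid $R_\bullet$ in $\En(X)$. Atlases of $R_0$ are atlases of $Q$.
The diagonal of $Q$ pulls back along a cover to the enumerable map
$R_1\to R_0\times_XR_0$. This proves (2).

For (3), choose a cover $P\cover X$ and an atlas $D$ over $P$. The map
$D\times_YD\to D\times_XD$ is enumerable of lower height and has its
target in $\E$. By induction the \v Cech nerve of $D\cover Y$ lies in
$\E$, and so does its quotient $Y$.\qed
\end{proof}

\begin{lemma}[The pointwise test]\label{lem:pointwise}
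An enumerable map $f$ has open image. It is a cover if $\Gamma f$ is
surjective on components, and an equivalence if $\Gamma f$ is one.
\end{lemma}
\begin{proof}
Over $P\in\PP$ the image is the projection of an atlas, hence open. Each
element of $P$ is a global point. Surjectivity of $\Gamma f$ therefore
makes this open subspace all of $P$. For the last assertion, apply this
to $f$ and its iterated diagonals. A cover with invertible diagonal is
an equivalence.\qed
\end{proof}

Having numerical atlases is expressed by the internal proposition that
there exist $D:\Sigma^N$ and a surjection $\sum_{k:N}D(k)\to A$. Indeed,
over a projective context an existential statement has a witness.
Imposing this proposition on $A$ and its identity types, to depth $n+1$,
defines a subobject $\U_n\in\E$ of a classifier from (E3). Thus
\begin{equation}
 \Map(T,\U_n)\simeq\bigl(\En(T)_{\leq n}\bigr)^{\simeq}.
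 \label{eq:classifier}
\end{equation}
Both sides take colimits in $T$ to limits, so this holds for every
$T\in\HH$.

\subsection{Extending coherent sections to a neighbourhood}

\begin{lemma}[Open extension]\label{lem:extension}
Let $B_\bullet$ be a semisimplicial object of $\PP$ over $X\in\HH$, and
let $Z_\bullet\subseteq B_\bullet$ be a semisimplicial subspace. Let
$F\to X$ be enumerable and fix $l\geq0$. For each
$a\in\Sec_l(Z_\bullet,F)$ there are open subspaces
$Z_k\subseteq V_k\subseteq B_k$ for $k\leq l$, closed under faces, and
$\sigma\in\Sec_l(V_\bullet,F)$ whose restriction is homotopic to $a$.
\end{lemma}
\begin{proof}
First let $l=0$. Choose an atlas $D\subseteq B_0\times N$ and lift $a$ to
it by projectivity of $Z_0$. The lift has the form $z\mapsto(z,t(z))$,
where $t:Z_0\to N$ has a tracker. Run this tracker on the name of an
arbitrary $x\in B_0$. Over $\Kl_2$, compute only its first output entry.
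Let $V_0$ be the set of $x$ for which the computation returns a number
$t(x)$ with $(x,t(x))\in D$. This set is open and contains $Z_0$, and $t$
is tracked on it. Composing with $D\to F$ gives $\sigma$.

Suppose that $V_\bullet$, $\sigma$ and the homotopy are constructed below
degree $k$. The points of $B_k$ whose faces all lie in $V_{k-1}$ form an
open subspace $V'\supseteq Z_k$. The values of $\sigma$ on the faces give
a map $V'\to F^{S^{k-1}}$, where the cotensor is taken over $X$. Let
$G\to V'$ be the pullback of $F\to F^{S^{k-1}}$. It is enumerable by
Lemma~\ref{lem:closure}. For a subspace of $V'$, the sections of $G$ over
it are the extensions of $\sigma$ to that subspace in degree $k$. Hence
$a$ and the homotopy give a section of $G$ over $Z_k$. The case $l=0$
extends it to an open $V_k\subseteq V'$.\qed
\end{proof}

\section{Covariance from the recursion theorem}
\label{sec:covariance}

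An element over $\bot$ extends to a neighbourhood of the names of $\bot$.
For streams, every such neighbourhood contains a smaller cover of
$\Sigma$. For program indices this fails. We instead use the recursion
theorem to build programs that postpone halting until the extension has
been computed on them.

\begin{theorem}[Covariance of enumerable families]\label{thm:covariance}
Let $T\in\HH$ and let $F\to T\times\Sigma$ be enumerable. Evaluation at
$\bot$ is an equivalence
\[
 \prod_{p:\Sigma}F(t,p)\longrightarrow F(t,\bot)
 \qquad\text{over }t:T.
\]
Equivalently, enumerable maps are right orthogonal to all inclusions
$T\times\{\bot\}\into T\times\Sigma$.
\end{theorem}

\begin{proof}
We induct on the height $r$ of $F$, for all $T$ at once. The case $r=-2$
is trivial. For sections $s,s'$, the family $s(p)=s'(p)$ is enumerable of
lower height. The induction hypothesis shows that
$(s=s')\to(s(\bot)=s'(\bot))$ is an equivalence, so evaluation is monic.
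To prove that it is a cover, take $T=P\in\PP$ and a section $a$ of $F$
over $P\times\{\bot\}$. We must extend $a$ to $P\times\Sigma$.

Let $\Lambda$ be the assembly in which each realizer names itself, and
let $\pi:\Lambda\cover\Sigma$ send a name to its value. Let $B_\bullet$
be the \v Cech nerve of $P\times\Lambda\cover P\times\Sigma$. Thus $B_k$
is the subspace of $P\times\Lambda^{k+1}$ on the tuples
$(x,e_0,\ldots,e_k)$ with all $e_i$ in $K$ or all $e_i$ outside $K$. Let
$Z_k$ consist of the tuples of the second kind. They lie over
$P\times\{\bot\}$, so $a$ gives a point of $\Sec_{r+1}(Z_\bullet,F)$.
Lemma~\ref{lem:extension} extends it to
\[
 \sigma\in\Sec_{r+1}(V_\bullet,F),\qquad
 Z_k\subseteq V_k\subseteq B_k\text{ open}.
\]

\emph{The second algebra.} Let $\Lambda_m$ be the set of streams
beginning with $m$ zeros. Prefixing zeros does not change the value of a
name, so $\Lambda_m\to\Sigma$ is a cover. Each $x\in P$ has a clopen
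neighbourhood $O$ and an $m$ such that
$B_k\cap(O\times\Lambda_m^{k+1})\subseteq V_k$ for all $k\leq r+1$. By
\eqref{eq:descent}, $\sigma$ descends to a section over $O\times\Sigma$
that extends $a$. Refine these neighbourhoods to a countable clopen
partition of $P$ and combine the sections.

\emph{Good sets of indices.} From now on $\mathcal A=\Kl_1$. Choose c.e.\
sets $W_k\subseteq\mathbb N^{k+2}$ such that a tuple
$(x,e_0,\ldots,e_k)\in B_k$ lies in $V_k$ exactly when
$(\nu(x),e_0,\ldots,e_k)\in W_k$. For $u\in\mathbb N$, call a finite set
$E\subseteq\mathbb N$ \emph{$u$-good} if
\[
 \{u\}\times E^{k+1}\subseteq W_k\qquad\text{for all }k\leq r+1.
\]
This condition is c.e.\ in $u$ and $E$. Since $Z_k\subseteq V_k$,
\begin{equation}
 E\cap K=\varnothing\ \Longrightarrow\
 E\text{ is $\nu(x)$-good for every }x\in P.
 \label{eq:good}
\end{equation}

\emph{Delayed programs.} Fix a computable increasing sequence of finite
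sets $K_m$ with union $K$. Given total computable functions $g,h$, put
\[
 E_m(u)=\{h(u,m)\}\cup\{g(u,d):d\leq m,\ d\notin K_m\}.
\]
Say that stage $m$ is \emph{complete for $u$} if $E_l(u)\cup E_{l+1}(u)$
is $u$-good for every $l\leq m$. We choose $g,h$ so that
\begin{equation}
\begin{aligned}
 h(u,m)\in K&\iff\text{stage $m$ is complete for $u$},\\
 g(u,d)\in K&\iff d\in K_{m+1}\text{ for some stage $m$ complete for $u$}.
\end{aligned}
\label{eq:recursion}
\end{equation}
To do so, note that $K$ is uniformly many-one complete. From an index
$i$ of a c.e.\ set $R$ of triples we obtain total computable $g_i,h_i$
with $h_i(u,m)\in K\iff(0,u,m)\in R$ and
$g_i(u,d)\in K\iff(1,u,d)\in R$. The right sides of
\eqref{eq:recursion}, formed from $g_i,h_i$, define a c.e.\ set of
triples with an index computable from $i$. The recursion
theorem~\cite{Rogers} gives an $i$ for which this set is $R$.

Let $u=\nu(x)$ with $x\in P$. We claim that every stage is complete for
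$u$. Otherwise let $m$ be the first incomplete stage. No later stage is
complete, so $h(u,m)$ and $h(u,m+1)$ lie outside $K$. Every other member
of $E_m(u)\cup E_{m+1}(u)$ is $g(u,d)$ for some $d\notin K_m$. The
complete stages $l$ all satisfy $K_{l+1}\subseteq K_m$, so this member
also lies outside $K$. By \eqref{eq:good} the union is $u$-good, and
stage $m$ is complete after all. This proves the claim, and
\eqref{eq:recursion} now gives
\begin{equation}
 \pi(h(u,m))=\top,\qquad\pi(g(u,d))=\pi(d).
 \label{eq:values}
\end{equation}

\emph{Gluing the stages.} Define $Q\into N\times P\times\Sigma$ by
\[
 Q_m(x,p)\iff(p=\top)\vee\exists d\leq m\,(p=\pi(d)),
\]
and put $Q^+_m=Q_{m+1}$. The sequence $Q$ is increasing, and it covers
$P\times\Sigma$ because $\pi$ is a cover. Consider the subspaces
\[
 \widehat E=\{(m,x,e):e\in E_m(\nu x)\},\qquad
 \widehat E^+=\{(m,x,e):e\in E_{m+1}(\nu x)\}
\]
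of $N\times P\times\Lambda$. Under $\pi$, the images of $\widehat E$,
$\widehat E^+$ and $\widehat E\cup\widehat E^+$ are $Q$, $Q^+$ and $Q^+$.
This follows from \eqref{eq:values}, with tracked witnesses in both
directions. Given $d\leq m$, decide whether $d\in K_m$ and use
$h(u,m)$ or $g(u,d)$ accordingly. Given $e\in E_m(u)$, find by a finite
search which of the listed indices it is.

All these sets of indices are good. Forgetting $m$ therefore maps the
three \v Cech nerves over $N\times P\times\Sigma$ into $V_\bullet$ in
degrees at most $r+1$, compatibly with the two inclusions into the
union. By \eqref{eq:descent}, $\sigma$ descends to a section $(s_m)_{m:N}$
over $Q$ from $\widehat E$, to its shift $(s_{m+1})_{m:N}$ from
$\widehat E^+$, and to a section $(s'_m)_{m:N}$ over $Q^+$ from the
union. The inclusions give paths
\[
 s_{m+1}=s'_m,\qquad s'_m|_{Q_m}=s_m
\]
in the context $m:N$. These data form a section of $\lim_mF^{Q_m}$.
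Lemma~\ref{lem:union} gives a section $s$ of $F$ over $P\times\Sigma$
restricting to the $s_m$.

Finally fix $d\notin K$. Then $g(\nu x,d)$ belongs to $E_d(\nu x)$ and
lies outside $K$. The restriction of $s$ to $P\times\{\bot\}$ is thus the
composite of $\sigma$ with the map $P\to Z_0$ given by
$x\mapsto(x,g(\nu x,d))$. This composite is $a$.\qed
\end{proof}

\begin{remark}[The roles of enumerability and of the stages]
The family $p\mapsto\neg p$ has a point over $\bot$ and no section, so
the theorem needs a hypothesis on the fibres. The stages cannot be
replaced by a single smaller cover. The pairs $(e,e')$ with
$e\notin K_{e'}$ and $e'\notin K_e$ form a neighbourhood of the
nonhalting pairs. If it contained the kernel pair of a cover of
$\Sigma$, there would be a computable $g$ with $g^{-1}(K)=K$ and
$g(d)\notin K_{g(d')}$ for all $d,d'\in K$. Then $g(K)$ would be finite
and $K$ would be decidable.
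\end{remark}

\section{Reconstruction from finite approximations}
\label{sec:main}

Covariance makes each enumerable family over $X$ a diagram on the
directed paths of $X$. When every point of $X$ is a limit of finite
points, we show that this diagram can be prescribed freely on the finite
points and that it determines the family.

\subsection{A recognition criterion and a contraction lemma}

\begin{lemma}[Recognition by relative covers]\label{lem:recognition}
Let $\Phi:\mathcal X\to\mathcal Y$ preserve finite limits and covers,
where $\mathcal X$ is exact, $\mathcal Y$ is finitely complete, and all
objects of both have finite height. Suppose that $\Phi$ is conservative,
and that for every $Y\to\Phi X$ there are a map $W\to X$ and a cover
$\Phi W\cover Y$ over $\Phi X$. Then $\Phi$ is an equivalence.
\end{lemma}
\begin{proof}
The functor reflects covers, as one sees by applying conservativity to
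the inclusion of an image. For full faithfulness it suffices to show that
$\Phi$ induces an equivalence on the space of sections of each
$Z\to X$. We induct on the height of this map. Paths between sections are
sections of a family of lower height, so the comparison is monic, also
after any base change. Let $s:\Phi X\to\Phi Z$ be a section. The
hypothesis applied to $s$ gives $W\to Z$ and a cover $\Phi W\cover\Phi X$
over $\Phi Z$. This cover is the image of the composite $W\to X$, which
is therefore a cover. The restriction of $s$ to $\Phi W$ comes from
$\mathcal X$, and hence so does its restriction to each term of the
\v Cech nerve. The comparisons on these terms are monic, so descent shows
that $s$ comes from $\mathcal X$.

We show that every $Y\to\Phi X$ lies in the essential image, again by
induction on height. Choose $\Phi W\cover Y$ as in the hypothesis. The
map $\Phi W\times_Y\Phi W\to\Phi(W\times_XW)$ has lower height, so its
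source lies in the image. By full faithfulness and left exactness the
whole \v Cech nerve is the image of a groupoid in $\mathcal X$. Its
quotient is sent to $Y$. Now take $X=\one$.\qed
\end{proof}

\begin{lemma}[Sections over a directed contraction]\label{lem:contraction}
In an $\infty$-category with finite limits, let $\mathbb I$ be an object
with points $0,1$. Suppose that $F\to Y$ is right orthogonal to all maps
$Z\times\{0\}\to Z\times\mathbb I$. Let $\eta:J\to Y$ have a retraction
$q$, and let $h:Y\times\mathbb I\to Y$ restrict to $\eta q$ at $0$ and to
the identity at $1$. If $h\circ(\eta\times\mathbb I)$ factors through the
projection to $J$, then
\[
 \eta^*:\Map_{/Y}(Y,F)\longrightarrow\Map_{/Y}(J,F)
\]
is an equivalence.
\end{lemma}
\begin{proof}
Define a map $\rho$ in the opposite direction. Precompose a lift of
$\eta$ with $q$, extend the result uniquely to a lift of $h$, and
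restrict to $1$. For a section $s$, the extension of $s\eta q$ is $sh$.
Hence $\rho\eta^*$ is the identity. The other composite $\eta^*\rho$ is,
up to the identification $q\eta\simeq\mathrm{id}$, transport along
$h\circ(\eta\times\mathbb I)$. This homotopy factors through the
projection, so both endpoint restrictions are left inverse to pullback
along the projection. The restriction at $0$ is an equivalence, and
therefore so is the restriction at $1$. Thus $\eta^*\rho$ is an
equivalence too.\qed
\end{proof}

Let $\Sigma_k$ be the subspace $\{p_1\geq\cdots\geq p_k\}$ of $\Sigma^k$.
Counting the true entries identifies its carrier with $[k]$. Every
monotone map $[k]\to[l]$ is tracked, since each of its coordinates is
$\bot$, $\top$ or some $p_i$. This gives a cosimplicial assembly, and we
put
\[
 \Sing X=X^{\Sigma_\bullet}.
\]
We regard objects of $\HH$ as constant simplicial objects and write
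$\Delta[k]$ for the standard simplicial set. There are canonical maps
$X\to\Sing X$ and $\Delta[k]\to\Sing\Sigma_k$.

A map $D\to C$ of simplicial objects is a \emph{left fibration} if the
initial vertex induces equivalences $D_k\simeq C_k\times_{C_0}D_0$. Left
fibrations over the nerve of an internal $\infty$-category are its
covariant functors to types~\cite{Martini,Boavida}. Write $\Diag(C)$ for
the $\infty$-category of left fibrations over $C$ with $D_0\to C_0$
enumerable. It has finite limits, and a map in it is a cover as soon as
it is one in degree zero.

Left fibrations are right orthogonal to all maps
$Z\times\{0\}\to Z\times\Delta[1]$~\cite{Martini}. Indeed, the prism
$\Delta[k]\times\Delta[1]$ is glued from simplices containing its initial
vertex along faces containing that vertex. So
Lemma~\ref{lem:contraction} applies to left fibrations with
$\mathbb I=\Delta[1]$. By Theorem~\ref{thm:covariance} it applies to
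enumerable maps with $\mathbb I=\Sigma$. The contraction
$((p_i),p)\mapsto(p_i\wedge p)$ of $\Sigma_k$, taken in every context,
shows that $\Sing$ sends enumerable maps to left fibrations.

\subsection{The higher Myhill--Shepherdson theorem}

\begin{definition}[Basis of a type]\label{def:basis}
A \emph{basis} of $X\in\E$ is a map $c:I\to X$ from a decidable subspace
of $N$ with the following properties.
\begin{enumerate}
\item The family $\hom_X(c(i),x)$ over $I\times X$ is enumerable.
\item For each global point $x$ there is a map $\rho:\Sigma^N\to X$ with
$\rho(\mathbb N)\simeq x$ such that, for every finite
$u\subseteq\mathbb N$, the point $\rho(u)$ is equivalent to some $c(i)$.
\end{enumerate}
The \emph{nerve} of the basis is the simplicial object $C$ with
$C_k=X^{\Sigma_k}\times_{X^{k+1}}I^{k+1}$.
\end{definition}

The second condition is external and asks for no uniformity in $x$.

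\begin{theorem}[Higher Myhill--Shepherdson theorem]\label{thm:main}
Let $X$ have a basis with nerve $C$. For every $T\in\HH$, restriction to
the basis is an equivalence of $\infty$-categories
\[
 \Phi:\En(T\times X)\longrightarrow\Diag(T\times C),\qquad
 \Phi F=\Sing F\times_{\Sing(T\times X)}(T\times C).
\]
Moreover $\En(T\times X)$ is generated under finite limits and quotients
of groupoids by the families
\[
 L_J(t,x)=\sum_{i:I}J(t,i)\times\hom_X(c(i),x),
 \qquad J\in\En(T\times I).
\]
\end{theorem}

\begin{proof}
In degree zero, $\Phi F$ is the restriction of $F$ to $T\times I$. Hence
$\Phi$ preserves finite limits and covers. We verify the two hypotheses
of Lemma~\ref{lem:recognition}.

\emph{Finite approximation.} Let $G\in\En(T\times X)$ and let $b$ be a
global point of $G$ over $(t,x)$. We claim that a directed path in $G$
ends at $b$ and starts over a basis point. Choose $\rho$ for $x$ and let
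$G'\to\Sigma^N$ be the pullback of $G$ along $(t,\rho)$. The map
$(W,p)\mapsto(W(m)\vee p)_{m:N}$ gives a directed path from each
$W:\Sigma^N$ to $\mathbb N$. Lifting these paths by
Theorem~\ref{thm:covariance} gives a map $\tau:G'\to G'_{\mathbb N}$ to
the fibre over $\mathbb N$. The path starting at $\mathbb N$ is constant,
so $\tau$ is the identity on that fibre.

The fibre of $\tau$ over $b$ is enumerable over $\Sigma^N$. Its image is
an open subobject containing $\mathbb N$, and such a subobject contains a
finite set $u$. For $\Kl_1$ this is the Rice--Shapiro
theorem~\cite{Rogers}. For $\Kl_2$, names of the finite initial segments
converge to a name of $\mathbb N$. Since $\one$ is projective, some point
of $G'$ over $u$ is sent to $b$ by $\tau$. This proves the claim.

\emph{Conservativity.} Suppose that $\Phi$ inverts $f:F\to G$. The image
of $f$ is open and contains every point of $G$ over a basis point. By
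Theorem~\ref{thm:covariance}, an open subobject that contains the start
of a directed path contains its end. The claim and
Lemma~\ref{lem:pointwise} show that $f$ is a cover. The functor $\Phi$
also inverts the iterated diagonals of $f$, so $f$ is an equivalence.

\emph{Contracting the generators.} Let $J\in\En(T\times I)$ and put
$L=L_J$, which is enumerable by the first basis condition. Its total
space consists of the pairs $(j,\gamma)$ with $j:J$ over $i:I$ and
$\gamma$ a pointed map $(\Sigma,\bot)\to(X,c(i))$. Let $q:L\to J$ be the
projection and let $\eta:J\to L$ select the constant path. Put
\[
 h((j,\gamma),p)=\bigl(j,\gamma(p\wedge-)\bigr).
\]
This is a map over $J$. It is the identity at $\top$, it is $\eta q$ at
$\bot$, and it is constant on $\eta$. These identifications are
compatible, since they are induced by equations between maps of
assemblies. Lemma~\ref{lem:contraction} gives
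\begin{equation}
 \Map_{/T\times X}(L,F)\simeq\Map_{/T\times I}(J,(\Phi F)_0).
 \label{eq:yoneda}
\end{equation}

The contraction passes to $\Phi L$. Put $S=\Sing L\times_{\Sing T}T$. As
$J\to T$ is enumerable, $\Sing J\to\Sing T$ is a left fibration, and so
$\Sing J\times_{\Sing T}T\simeq J$. Thus $q$ and $\eta$ exhibit $J$ as a
retract of $S$. Together with $\Delta[1]\to\Sing\Sigma$, the map $h$
induces a contraction $S\times\Delta[1]\to S$ onto $J$. Now
\[
 \Phi L\simeq S\times_{\cosk_0L}\cosk_0(L\times_XI),
\]
so a map into $\Phi L$ is a map into $S$ with a choice of basis labels in
degree zero. Label $\eta(j)$ by the index $i$ under $j$. For the homotopy
$\Phi L\times\Delta[1]\to S$, use this label at $0$ and keep the given
label at $1$. On $\eta$ the two choices coincide. We obtain a contraction
of $\Phi L$ onto $J$ that satisfies the hypotheses of
Lemma~\ref{lem:contraction}.

\emph{Relative covers.} Let $D\to\Phi F$ be a map in $\Diag(T\times C)$
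and take $J=D_0$. By \eqref{eq:yoneda}, the map $J\to(\Phi F)_0$ extends
to $L\to F$. The pullback $D\times_{\Phi F}\Phi L\to\Phi L$ is a left
fibration, and the identity of $D_0$ gives a section of it over $J$. By
Lemma~\ref{lem:contraction} this section extends to $\Phi L$. The result
is a map $\Phi L\to D$ over $\Phi F$. It is split in degree zero and
hence is a cover. Lemma~\ref{lem:recognition} shows that $\Phi$ is an
equivalence.

\emph{Generation.} Taking $D=\Phi F$ shows that each $F$ is covered by
some $L_J$. Suppose that $F\to G$ has its target in the subcategory
generated by these families. Then $L_J\times_FL_J\to L_J\times_GL_J$ has
lower height and also has its target there. Induction on height puts the
\v Cech nerve of $L_J\cover F$, and hence $F$, in the subcategory. Take
$G$ terminal.\qed
\end{proof}

For example, the finite sets form a basis of $X=\Sigma^N$, with
$\hom(u,W)$ the proposition $u\subseteq W$. For $T=N$ and families of
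propositions, the theorem says that the maps $\Sigma^N\to\Sigma^N$ are
the enumeration operators. Over $\Kl_1$ this is the theorem of Myhill and
Shepherdson in its form for c.e.\ sets.

\section{Directed univalence and maps between classifiers}
\label{sec:classifiers}

To apply the reconstruction to $\U_n$ we need its directed paths. These
are enumerable families over $\Sigma$, so the reconstruction theorem
itself computes them.

\subsection{Directed paths between types}

\begin{theorem}[Directed univalence]\label{thm:directed}
There are equivalences
\[
 \En(T\times\Sigma_k)\simeq\Fun([k],\En(T)),
\]
natural in $T\in\HH$ and $[k]\in\Delta$. Consequently $\Sing\U_n$ is the
complete Segal object representing $T\mapsto\En(T)_{\leq n}$. In
particular, for $A,B:\U_n$,
\[
 \hom_{\U_n}(A,B)\simeq(A\to B).
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:covariance} for open subobjects, every map
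$\Sigma\to\Sigma_k$ is monotone on carriers. Conversely, a pair $x\leq y$
determines the path $p\mapsto x\vee(p\wedge y)$, uniformly in the names
of $x$ and $y$. Thus the assembly $\Sigma_k^\Sigma$ is the subspace
$\{x\leq y\}$. Let $c$ list the $k+1$ points of $\Sigma_k$. Then
$\hom(c(i),(p_j))$ is the open proposition $p_i$, where $p_0=\top$. The
second basis condition holds with constant maps. The maps
$\Sigma_l\to\Sigma_k$ are exactly the monotone ones, so the nerve of this
basis is $\Delta[k]$. Theorem~\ref{thm:main} gives
$\En(T\times\Sigma_k)\simeq\Diag(T\times\Delta[k])$, naturally in $[k]$.

A simplicial object over $T\times\Delta[k]$ is a functor
$(\Delta_{/[k]})^{\mathrm{op}}\to\HH_{/T}$. It is a left fibration when
it inverts the simplicial operators that preserve the initial vertex. The
initial-vertex functor $(\Delta_{/[k]})^{\mathrm{op}}\to[k]$ inverts
these operators. It has the fully faithful adjoint
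$j\mapsto(j<\cdots<k)$, whose comparison maps are operators of this kind.
It is therefore the localization at them, which gives the first
assertion. By \eqref{eq:classifier}, $\Map(T,\Sing\U_n)$ is then the Rezk
nerve of $\En(T)_{\leq n}$.\qed
\end{proof}

Every map $F:\U_n\to\U_m$ now induces a functor $\Sing F$ of internal
$\infty$-categories. A map of families over $\U_n$ likewise induces a
natural transformation.

\subsection{Bases of finite complexes and finite presentations}

Let $\mathbb T$ be an algebraic theory with finitely many finitary
operations and equations, such as groups or rings. Write $\U_{\mathbb T}$
for the type of $\mathbb T$-algebras with carrier in $\U_0$.

\begin{theorem}[Families over the classifiers]\label{thm:classifiers}
For $n\geq0$, the $n$-truncations of finite complexes form a basis of
$\U_n$. Its nerve is that of the internal $\infty$-category
$\mathbb F_n$ of these types and all maps between them. Hence
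\[
 \En(T\times\U_n)\simeq\Diag(T\times\mathbb F_n)
\]
for every $T$, and the objects of height at most $m$ give
\eqref{eq:intro-main}. The same holds for $\U_{\mathbb T}$, with the
category of finitely presented algebras and homomorphisms in place of
$\mathbb F_n$.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:complexes} gives a realization map $Y\mapsto|Y|_n$
from the open subcomplexes of a fixed computable complex to $\U_n$. Let
$c$ be its restriction to codes of finite subcomplexes. By
Theorem~\ref{thm:directed} and that proposition, $\hom(|Y|_n,A)$ is a
finite limit, of fixed shape, of the powers $A^{Y_j}$ for $j\leq n+1$.
The power of $A$ by a finite set with $l$ elements is enumerable, by
internal induction on $l:N$. This proves the first basis condition.

Every global point of $\U_n$ is $|Y|_n$ for some open subcomplex $Y$.
Write $Y$ as the union of an increasing tracked sequence of finite
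subcomplexes $Y^{(s)}$, and put
$\rho(W)=\bigl|\bigcup_{s\in W}Y^{(s)}\bigr|_n$. This proves the second
condition. Theorem~\ref{thm:directed} identifies the nerve, and
Theorem~\ref{thm:main} gives the equivalence.

The equivalence of Theorem~\ref{thm:directed} preserves finite products.
Thus maps $T\times\Sigma_k\to\U_{\mathbb T}$ are strings of $k$
homomorphisms over $T$. An open set of generators and an open set of
relations present an enumerable algebra, uniformly, because derivability
of an equation is semidecidable. The homomorphisms from a finitely
presented algebra to $A$ form an open subobject of a finite power of
$A$. A global enumerable algebra is presented by an atlas and the open
set of all equations true of that atlas. Exhausting this presentation by
finite ones gives $\rho$ as before.\qed
\end{proof}

\subsection{Extension to classical homotopy types}

Over $\Kl_1$, two enumerable types can have equivalent spaces of global
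points without being equivalent in $\E$. The next result shows that the
global points of $F(A)$ nevertheless depend only on those of $A$.

\begin{corollary}[Extension to a finitary functor]\label{cor:finitary}
For each enumerable family $F$ over $\U_n$ there is a functor
$\widetilde F:\Sp_{\leq n}\to\Sp$ that preserves filtered colimits, with
\[
 \Gamma(F(A))\simeq\widetilde F(\Gamma A)
\]
naturally in $A\in\En(\one)_{\leq n}$ and in $F$. The assignment
$F\mapsto\widetilde F$ preserves finite limits. The same holds for
$\U_{\mathbb T}$ and the category of all $\mathbb T$-algebras in sets.
\end{corollary}
\begin{proof}
Let $\mathcal X$ be the $\infty$-category presented by
$\Gamma\Sing\U_n$, and let $\mathcal X_0$ be its full subcategory on the
basis. For $c\in\mathcal X_0$ the type $A^c$ is a finite limit of finite
powers of $A$, so $\Map(c,A)\simeq\Map(\Gamma c,\Gamma A)$. Hence
$\mathcal X_0$ is the category of $n$-truncations of finite spaces, and
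$\operatorname{Ind}(\mathcal X_0)\simeq\Sp_{\leq n}$.

The left fibration $\Gamma\Sing F\to\Gamma\Sing\U_n$ determines a functor
$F_*:\mathcal X\to\Sp$ with $F_*(A)=\Gamma(F(A))$~\cite{Boavida}. Let
$\widetilde F$ extend $F_*|_{\mathcal X_0}$ by filtered colimits. There
is a natural comparison
\[
 \widetilde F(\Gamma A)\simeq\colim_{c\to A}F_*(c)\longrightarrow F_*(A).
\]
The colimit is filtered. As functors of $F$, both sides therefore
preserve finite limits and covers, and hence quotients of groupoids. For
$F=L_J$, transport of the constant path along $\gamma$ gives $\gamma$.
Thus $F_*$ is a colimit, indexed by $\Gamma J$, of functors $\Map(c,-)$
with $c\in\mathcal X_0$, and the comparison is an equivalence. The
generation statement of Theorem~\ref{thm:main} extends this to every
$F$. For $\U_{\mathbb T}$ use the same argument, with the fact that all
algebras form the ind-completion of the finitely presented ones.\qed
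\end{proof}

For the statement in terms of algorithms, let $A_e$ be the
$\mathbb T$-algebra given by the $e$-th c.e.\ presentation. Let
$\mathbb G_{\mathbb T}$ be the groupoid whose objects are the indices $e$
and whose arrows are the isomorphisms $A_e\to A_{e'}$ computable on
terms. Call a functor $\mathbb G_{\mathbb T}\to\mathbb G_{\mathbb T'}$
\emph{effective} if it is computable on objects, and an index of the
image of an arrow can be computed from $e$, $e'$ and any index of that
arrow.

\begin{corollary}[Algorithms on presentations]\label{cor:algorithms}
For every effective functor
$f:\mathbb G_{\mathbb T}\to\mathbb G_{\mathbb T'}$ there is a functor
$\widetilde f$ from all $\mathbb T$-algebras to all
$\mathbb T'$-algebras, preserving filtered colimits, with
$A_{f(e)}\cong\widetilde f(A_e)$ naturally on $\mathbb G_{\mathbb T}$. In
particular, any isomorphism $A_e\cong A_{e'}$, computable or not, induces
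an isomorphism $A_{f(e)}\cong A_{f(e')}$.
\end{corollary}
\begin{proof}
Work over $\Kl_1$. An enumerable algebra over $P\in\PP$ has open sets of
generators and relations. The parameter theorem computes an index of its
presentation from $\nu(x)$. Thus $e\mapsto A_e$ is a cover
$N\cover\U_{\mathbb T}$. Each $A_e$ is the assembly in which terms name
their values, so the kernel pair of this cover is the assembly of
computable isomorphisms named by their indices. An index of the inverse
is obtained by search. An effective functor is therefore a map of the two
\v Cech groupoids, and it induces $\U_{\mathbb T}\to\U_{\mathbb T'}$.
Apply Corollary~\ref{cor:finitary} to the carrier family. Its operations
pass to the extension because finite products are preserved.\qed
\end{proof}

\section{Classifying toposes in function realizability}
\label{sec:function}

The finite approximations to a model need not satisfy geometric axioms,
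so a type of models need not have a basis. Over $\Kl_2$ we can replace
each approximation by the type of all models receiving a map from it.
These types shrink to the given model, and open extension produces a
section on one of them. Throughout this section $\mathcal A=\Kl_2$.

\subsection{Countable sites and their types of models}

Call a space \emph{countable} if it has countably many components and
countable homotopy groups.

\begin{lemma}[Countable colimits of enumerable families]
\label{lem:countable}
Countable coproducts and sequential colimits in $\HH_{/X}$ of enumerable
families with a common bound on their heights are enumerable. The functor
$\Gamma$ identifies $\En(\one)$ with the countable spaces of finite
height, and its inverse is the constant sheaf functor.
\end{lemma}
\begin{proof}
Countably many open subspaces of $P\times N$ form one open subspace of
$P\times N\times N$. Hence both colimits have numerical atlases. It also
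follows that, at bounded height, enumerability can be checked on each
summand of a countable coproduct in the base. Over $Y_i\times_XY_j$, the
diagonal of $\coprod Y_l$ is a diagonal or is empty. The diagonal of
$\colim Y_l$ pulls back there to $\colim_l(Y_i\times_{Y_l}Y_j)$, a
sequential colimit of lower height. Induction and
Lemma~\ref{lem:closure} prove the first assertion.

Countable sets give subspaces of $N$, and they generate the countable
spaces of finite height under quotients of groupoids. Thus constant
sheaves on such spaces are enumerable. Conversely, atlases show that
$\Gamma Y$ is countable for $Y\in\En(\one)$. The counit at $Y$ is an
equivalence by Lemma~\ref{lem:pointwise}.\qed
\end{proof}

\begin{definition}[Countable site]
A \emph{countable site} $(\C,J)$ consists of an $\infty$-category $\C$
with finite limits and a countable set $J$ of countable families
$\{d_i\to d\}$. We require that $\C$ has countably many objects and that
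its mapping spaces are countable $n$-types for some fixed $n\geq0$. Write
$\Sh(\C)$ for the $\infty$-topos of sheaves for the topology generated by
$J$. The \emph{countably presented} sheaves form the smallest full
subcategory $\Sh(\C)_{\mathrm{cp}}$ that contains the sheafified
representables and is closed under finite limits, quotients of groupoids,
and countable coproducts of bounded height.

A \emph{model over $T$} is a left exact functor $G:\C\to\En(T)$ such that
$\coprod_iG(d_i)\to G(d)$ is a cover for each family in $J$.
\end{definition}

\begin{lemma}[The type of models]\label{lem:models}
There is an object $M_\C\in\E$ such that $\Map(T,M_\C)$ is naturally the
space of models over $T$, for $T\in\HH$.
\end{lemma}
\begin{proof}
A model takes values in $\En(T)_{\leq n}$. Present $\C$ by a countable
simplicial set. Functors into an $(n+1,1)$-category are determined on a
skeleton of finite dimension~\cite[Sect.~2.3.4]{HTT}. By
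Theorem~\ref{thm:directed} and the skeletal filtration,
$T\mapsto\Fun(\C,\En(T)_{\leq n})^\simeq$ is represented by an object
built from the $\U_n^{\Sigma_k}$ by finite limits and countable powers.
Countable powers are exponentials by subspaces of $N$, so this object
lies in $\E$.

Left exactness and the covering axioms are countably many conditions,
each defining a subobject in $\E$. Since $N$ is the countable coproduct
of points in $\HH$, their characteristic maps combine into a predicate
with a variable in $N$. Universal quantification over that variable
defines $M_\C$.\qed
\end{proof}

Let $G$ be the generic model over $M=M_\C$. By the universal property of
sheaves~\cite[Proposition~6.2.3.20]{HTT}, it extends to a functor
\[
 \Phi:\Sh(\C)\longrightarrow\HH_{/M}
\]
that preserves colimits and finite limits. Lemmas~\ref{lem:closure}
and~\ref{lem:countable} show that $\Phi$ sends countably presented
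sheaves to enumerable families. The global points of $M$ are the models
$y$ in countable spaces. The global points of the total space $G(d)$ are
the pairs $(y,e)$ with $e\in y(d)$.

\subsection{Sections near a model}

\begin{lemma}[Local sections]\label{lem:germ}
Let $d\in\C$, let $F\to G(d)$ be enumerable, and let $a$ be a global
point of $F$. There are a map $c\to d$ in $\C$ and a map $G(c)\to F$ over
$G(d)$ whose image contains $a$.
\end{lemma}

\begin{proof}
Let $a$ lie over $(y,e)$, and let $F$ have height at most $r$.

\emph{A tower for the model.} We construct a tower
$d=c_0\leftarrow c_1\leftarrow\cdots$ with compatible points
$e_m\in y(c_m)$, starting from $e_0=e$, such that
\begin{equation}
 \colim_m\Map(c_m,-)\simeq y.
 \label{eq:tower}
\end{equation}
A lifting problem at stage $m$ consists of an object $b$, a map
$S^{k-1}\to\Map(c_m,b)$ with $k\geq0$, and an extension of its image in
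$y(b)$ to the disc. By left exactness it gives a point of
$y(c_m\times_{b^{S^{k-1}}}b)$ over $e_m$. Passing to this pullback solves
the problem. Each stage has countably many problems up to homotopy, and a
problem restricts to all later stages. Treating all of them in turn
proves \eqref{eq:tower}.

\emph{Compactifying the tower.} Choose semisimplicial hypercovers
$P_{m,\bullet}\to G(c_m)$ by partitioned assemblies. All $G(c_m)$ are
enumerable over $M$, so the carriers can be kept below one inaccessible.
Put
\[
 B_k=\{\infty\}\amalg\coprod_mP_{m,k}.
\]
Name $\infty$ by the zero stream, and name $x\in P_{m,k}$ by $m$ zeros, a
one, and then $\nu(x)$. Every neighbourhood of $\infty$ contains all but
finitely many $P_{m,k}$. The face maps are continuous, so $B_\bullet$ is
a semisimplicial object of $\PP$. Let $B$ be its realization in $\HH$.
For each $j$ it splits as
\[
 B\simeq|P_{0,\bullet}|\amalg\cdots\amalg|P_{j-1,\bullet}|
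          \amalg B^{\geq j}.
\]

Define a left exact functor $Q_j:\C\to\En(B)$ to be the pullback of $G$
on the first $j$ summands and the constant functor $\Map(c_j,-)$ on
$B^{\geq j}$. There is a map $Q_j\to Q_{j+1}$. It is the identity on the
first $j$ summands and the map of the tower on $B^{\geq j+1}$. On
$|P_{j,\bullet}|$ it is the map $\Map(c_j,-)\to G$ classified by the
tautological element of $G(c_j)$.

By Lemma~\ref{lem:countable}, $Q=\colim_jQ_j$ is a left exact functor to
$\En(B)$. It restricts to $G$ on each $|P_{m,\bullet}|$ and to $y$ at
$\infty$. Every global point of $B$ comes from one of these, so $Q$ is a
model by Lemma~\ref{lem:pointwise}. The identity of $d$ is a section of
$Q_0(d)$ and hence gives one of $Q(d)$. We obtain a map $B\to G(d)$. It
sends $\infty$ to $(y,e)$, and on $|P_{m,\bullet}|$ it is the composite
through $G(c_m)\to G(d)$.

\emph{Extending the point.} The constant semisimplicial subspace
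$\{\infty\}$ has contractible realization, and $a$ is a section of $F$
over it. Lemma~\ref{lem:extension} extends $a$ to
$\sigma\in\Sec_{r+1}(V_\bullet,F)$. For all large $m$ we have
$P_{m,k}\subseteq V_k$ for every $k\leq r+1$. By \eqref{eq:descent},
$\sigma$ then gives a map $s_m:G(c_m)\to F$ over $G(d)$.

It remains to find $a$ in the image of some $s_m$. Choose
$x_m\in P_{m,0}$ over $(y,e_m)$, and let $R\subseteq B_0$ be the subspace
formed by these points and $\infty$. Over $R$ there are compatible maps
from the $Q_j$ to the constant model $y$. They are given by the
identification of $G$ with $y$ at $x_m$ for $m<j$, and by $e_j$
elsewhere. The induced map $Q|_R\to y$ is an equivalence at every point,
hence an equivalence, and it sends the chosen section of $Q(d)$ to $e$.
Thus $R\to G(d)$ is homotopic to the constant map at $(y,e)$.

On $R\cap V_0$ we may therefore view $\sigma$ as a map to the enumerable
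fibre of $F$ over $(y,e)$. The image of the point $\sigma(\infty)$ in that
fibre is open. Its inverse image contains $\infty$, and so contains $x_m$
for all large $m$. For such $m$, the point $s_m(y,e_m)\simeq\sigma(x_m)$
lies in the component of $a$.\qed
\end{proof}

\subsection{Recovering sheaves and geometric morphisms}

\begin{theorem}[Families over the type of models]\label{thm:duality}
For every countable site, evaluation at the generic model is an
equivalence
\[
 \Phi:\Sh(\C)_{\mathrm{cp}}\simeq\En(M_\C).
\]
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:recognition}.

\emph{Conservativity.} By induction on diagonals it suffices to show that
$\Phi$ does not invert a proper mono $Y'\into Y$. Choose $c_0\in\C$ and
$s\in Y(c_0)$ outside $Y'$. We extend $c_0$ to a tower on which the
restrictions of $s$ stay outside $Y'$. Given $c_m$, a map $c_m\to d$ and
a family $\{d_i\to d\}$ in $J$, the objects $c_m\times_dd_i$ cover $c_m$.
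Since $Y'$ is a sheaf, the restriction of $s$ to one of them lies outside
$Y'$. Take that one as $c_{m+1}$. By countability we can treat in this
way, at some later stage, every map from every $c_m$ to the target of
every family in $J$.

Then $y=\colim_m\Map(c_m,-)$ is a model in countable spaces, and so is a
global point of $M$. The global points of the fibre of $\Phi Y$ at $y$
form the space $\colim_mY(c_m)$. Indeed, both expressions define
colimit-preserving functors of presheaves, the first by way of
sheafification, and they agree on representables. The point $s$ of this
colimit does not come from $Y'$. Hence $\Phi Y'\to\Phi Y$ is not an
equivalence.

\emph{Relative covers.} Let $X$ be countably presented, let $F\to\Phi X$
be a map in $\En(M)$, and let $a$ be a global point of $F$. The functor
$\Gamma\Phi$ preserves colimits, so the image of $a$ lifts to $G(d)$ for
some element of $X(d)$. Apply Lemma~\ref{lem:germ} to
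$F\times_{\Phi X}G(d)$. We obtain an object $c_a$, an element of
$X(c_a)$, and a map $G(c_a)\to F$ over $\Phi X$. Its image is open and
contains $a$.

Pull these open subobjects back to a partitioned cover of $F$. That cover
has a countable basis, so countably many of them contain all its points.
Let $W\to X$ be the coproduct of the corresponding representables. The
map $\Phi W\to F$ is a cover by Lemma~\ref{lem:pointwise}.\qed
\end{proof}

\begin{corollary}[Maps are geometric morphisms]\label{cor:embedding}
Let $\C$ and $\D$ be countable sites. The simplicial space
$\Map(M_\C\times\Sigma_\bullet,M_\D)$ is the Rezk nerve of the
$\infty$-category of inverse image functors $\Sh(\D)\to\Sh(\C)$ that
preserve countably presented sheaves. For every countably presented sheaf
of abelian groups $A$ and every $k\geq0$,
\[
 H^k(\Sh(\C);A)\cong H^k(\E_{/M_\C};\Phi A).
\]
\end{corollary}
\begin{proof}
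A map $M_\C\times\Sigma_k\to M_\D$ is a model of $\D$ in
$\En(M_\C\times\Sigma_k)$. By Theorems~\ref{thm:directed}
and~\ref{thm:duality}, this category is
$\Fun([k],\Sh(\C)_{\mathrm{cp}})$. The conditions on a model can be
checked at the vertices by Lemma~\ref{lem:pointwise}. Such a map is
therefore a string of $k$ transformations between models of $\D$ in
$\Sh(\C)_{\mathrm{cp}}$. Models in $\Sh(\C)$ correspond to inverse image
functors~\cite[Proposition~6.2.3.20]{HTT}. Such a functor preserves
countably presented sheaves exactly when its values on representables are
countably presented.

For the second assertion, $K(A,k)$ is obtained from $A$ by iterated
quotients of groupoids. It is countably presented and $\Phi$ sends it to
$K(\Phi A,k)$. Apply full faithfulness to its global sections.\qed
\end{proof}

\begin{remark}[Geometric axioms in the effective model]
The argument of this section cannot be transferred to $\Kl_1$. The models
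of the site of clopen subsets of Cantor space form the object $2^N$.
Kleene's tree gives a c.e.\ family of cylinders that contains every
computable sequence and has no finite subcover. Its union is a proper
subterminal sheaf, but it covers $2^N$ in the effective model by
Lemma~\ref{lem:pointwise}. Conservativity thus fails even for c.e.\
presented sheaves.
\end{remark}

\section{Conclusion}

Univalence makes a map on a classifier respect equivalences. On the
classifiers of enumerable types, realizability makes it respect all maps.
It acts functorially, with all coherences, and it is freely determined by
an enumerable diagram on finite complexes. In the effective model the
source of this structure is the recursion theorem, which schedules the
coherences of a section so that only finitely many are needed at a time.

In function realizability, open extension of sections also recovers a
classifying $\infty$-topos from its type of models. The countably
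presented sheaves, their cohomology, and the geometric morphisms that
preserve them are all determined by that one type. These results hold at
every finite height, which is the full range of the bounded models
considered here.

\appendix
\section{Truncated realizations of enumerable complexes}
\label{app:complexes}

Theorem~\ref{thm:classifiers} uses the $n$-truncation of a complex as a
map into $\U_n$. We obtain it by a computable Kan completion, following
the use of Kan presentations in~\cite{MarReal}.

Fix $n\geq0$. Define a computable semisimplicial set $O$ of dimension
$n+1$ by letting a $k$-simplex be a natural number together with a
compatible boundary in lower degrees. Let $\mathrm{Cx}$ be the assembly
of open subcomplexes of $O$, a subspace of
$\Sigma^{O_0\amalg\cdots\amalg O_{n+1}}$. Every finite semisimplicial set
of dimension at most $n+1$ embeds in $O$.

\begin{lemma}[Truncating a Kan presentation]\label{lem:kan}
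Let $L_\bullet$ be a simplicial assembly over an assembly $T$. Suppose
that each $L_j\to T$ is enumerable and that $L_\bullet(P)$ is a Kan
complex for every $P\in\PP$. Then for every $r\geq-2$ the relative
$r$-truncation $Q\to T$ of its realization in $\HH$ is enumerable.
\end{lemma}
\begin{proof}
We induct on $r$, the case $r=-2$ being trivial. The cover $L_0\cover Q$
supplies numerical atlases. It pulls the diagonal of $Q$ back to the
relative $(r-1)$-truncation of the realization of the path complex
\[
 L^{\Delta[1]}\times_{L\times_TL}(L_0\times_TL_0),
\]
as one checks objectwise. This complex is objectwise Kan. Its terms are
finite limits of terms of $L$ over $T$, so they are enumerable over
$L_0\times_TL_0$. Apply the induction hypothesis and
Lemma~\ref{lem:closure}.\qed
\end{proof}

\begin{proposition}[Realization of open complexes]\label{prop:complexes}
There is a map $\mathrm{Cx}\to\U_n$, written $Y\mapsto|Y|_n$, such that
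\[
 A^{|Y|_n}\simeq\lim_{[j]\in\Delta_{\mathrm{inj}},\ j\leq n+1}A^{Y_j}
\]
naturally in $n$-types $A$ of $\E$, in every context. For a global $Y$,
the space $\Gamma|Y|_n$ is the $n$-truncation of the ordinary realization
of $Y$. Every global point of $\U_n$ is equivalent to some $|Y|_n$.
\end{proposition}
\begin{proof}
Let $R^0Y$ be the simplicial set freely generated by $Y$. Obtain
$R^{m+1}Y$ by attaching a simplex along each horn of $R^mY$, and let $RY$
be the union. The simplices of $RO$ have numerical codes on which faces,
degeneracies and the attached fillers are computable. From a code $z$ one
computes a finite subcomplex of $O$ such that $z\in RY$ exactly when $Y$
contains that subcomplex. Thus $(RY)_j$ is an open subspace of
$\mathrm{Cx}\times N$, and the horn fillers are tracked.
Lemma~\ref{lem:kan} shows that the $n$-truncated realization $|Y|_n$ of
$RY$ is enumerable over $\mathrm{Cx}$. It is computed objectwise, which
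gives the assertion about $\Gamma$.

For a simplicial object $L$ write $A^L=\lim_{[j]}A^{L_j}$. This is the
exponential of $A$ by the realization of $L$ in $\HH$. It lies in $\E$
when the $L_j$ do, because $A$ is truncated. In the context $m:N$, the
map $R^mY\to R^{m+1}Y$ is a pushout of a coproduct of maps
\[
 \mathrm{Horn}_{k,i}(R^mY)\times\Lambda^k_i\longrightarrow
 \mathrm{Horn}_{k,i}(R^mY)\times\Delta[k].
\]
It is such a pushout in $\HH$ too. In degree $j$ it adds a complemented
summand, to which only the finitely many horn shapes with $k\leq j+1$
contribute. Horn inclusions realize to equivalences, so
$A^{R^{m+1}Y}\to A^{R^mY}$ is an equivalence in the context $m:N$. Apply
Lemma~\ref{lem:union} in each degree and commute the limits to obtain
\[
 A^{|Y|_n}\simeq A^{RY}\simeq\lim_mA^{R^mY}\simeq A^{R^0Y}.
\]
The last object is the limit in the statement, since $R^0Y$ and $Y$ have
the same realization.

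Let $B$ be a global enumerable $n$-type. Build a semisimplicial
hypercover $Y_\bullet\to B$ by choosing an open subspace of $N$ that
covers each matching object. These objects are enumerable by
Lemma~\ref{lem:closure}. Sending a simplex to its number and its boundary
identifies $Y_{\leq n+1}$ with an open subcomplex $Y$ of $O$. By
\eqref{eq:descent} and the formula just proved,
$\Map(B,A)\simeq\Map(|Y|_n,A)$ naturally in the $n$-type $A$. Hence
$B\simeq|Y|_n$.\qed
\end{proof}

\end{document}
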